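\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\title{Calabi--Yau Binary Geometries from Alcoved Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

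\begin{document}

\begin{abstract}
Binary geometries are affine varieties defined by equations $u_i+\prod_j u_j^{a_{ij}}=1$ whose boundary strata follow the faces of a simplicial complex.
They generalize the moduli space $\mathcal M_{0,n}$, and the examples in the literature are rational.
We show that a binary geometry need not be rational and need not be a positive geometry.
The counterexamples live on alcoved polytopes.
The cyclohedron of dimension $d\ge2$ carries a smooth binary geometry birational to $E^d/\mu_3$, where $E$ is the elliptic curve with $j$-invariant zero.
For $d=3$ this gives twelve equations defining a variety birational to a rigid Calabi--Yau threefold.
Moreover, we show that such geometries exist over $2^{\Theta(n^2\log n)}$ maximal cones of the type fan of alcoved polytopes. Up to the constant in the exponent, this is the number of maximal cones with any binary geometry at all.
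\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{alcoved polytope} is a polytope in $\cH_n=\{x\in\R^n: x_1+\dots+x_n=0\}$ given by inequalities
\begin{equation}\label{eq:alcoved}
x_i-x_j\le c_{ij}\qquad\text{for } i\ne j\in[n],
\end{equation}
so that its facet normals are among the roots $e_{ij}=e_i-e_j$ \cite{LP07}.
Sorting the irredundant parameters $c_{ij}$ by the normal fan they define gives the \emph{type fan} $\cF_n$.
Early, K\"uhne and Monin \cite{EKM25} studied this fan through Minkowski sums. Their main examples are the associahedron, the cyclohedron $C_n\subset\cH_n$ and the $\hat D_n$-polytope.

One of the goals stated in \cite{EKM25} is to construct \emph{binary geometries} from alcoved polytopes.
Attach a variable $u_i$ to each facet of a simple polytope and impose the \emph{$u$-equations}
\begin{equation}\label{eq:u}
u_i+\prod_{j\not\sim i}u_j^{a_{ij}}=1,
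\end{equation}
where $j$ runs over the facets disjoint from the facet $i$ and the $a_{ij}$ are positive integers.
The solution set is a binary geometry if it is irreducible, has the dimension of the polytope, and is stratified by the coordinate hyperplanes as the polytope is by its facets, see Definition~\ref{def:binary}.
The notion goes back to Arkani-Hamed, He, Lam and Thomas \cite{AHLT23}. It was formalized by Lam, who asked which complexes admit one \cite[Problem 2.2]{Lam24}.

The route proposed in \cite{EKM25} is to compute the variables $u_i$ from a Minkowski decomposition. It always produces rational varieties.
This leads to the following problem.

\begin{problem}\label{prob:main}
Does every binary geometry on an alcoved polytope come from a Minkowski decomposition?
Is every binary geometry rational, and is its nonnegative part a positive geometry?
\end{problem}

We answer all of these questions in the negative.

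\subsection{Motivation from physics}
For the associahedron, the equations \eqref{eq:u} describe a partial compactification of $\mathcal M_{0,n}$ \cite{Bro09}. The tree-level open string amplitude is the integral of a monomial in the $u_i$ against the canonical form of this space.
When one variable vanishes, all incompatible variables equal one, and this makes the amplitude factorize at its poles.
Binary geometries were introduced to find other spaces with this behavior.

To define an amplitude on such a space one also needs a distinguished top form.
In the theory of \emph{stringy integrals} \cite{AHL21a}, one starts with polynomials in variables $y_1,\dots,y_d$ whose Newton polytopes add up to the given polytope.
The $u_i$ are Laurent monomials in these variables and polynomials, and the form is $\prod_k dy_k/y_k$.
More generally, the form should be the canonical form of a \emph{positive geometry} in the sense of Arkani-Hamed, Bai and Lam \cite{ABL17}, which is characterized by its residues.

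All binary geometries that we know from the literature are rational.
These include the cluster configuration spaces of finite type \cite{AHL21b}, their degenerations \cite{HLRZ20}, the Pellspaces \cite{BTT25} and the moduli spaces of del Pezzo surfaces in \cite{EGPSY23}.
The same holds for the varieties attached to algebras of finite representation type \cite{AFPST25}. See \cite{BG26} for recent work on a family that interpolates between the cube and the associahedron.
Our results show that the $u$-equations alone force neither a rational parametrization nor a unique canonical form.

\subsection{Results}
Let $E$ be the elliptic curve $t(1-t)=w^3$.
The group $\mu_3$ of cube roots of unity acts on $E$ by rescaling $w$, and we let it act diagonally on powers of $E$.

\begin{thmA}
For every $n\ge3$ the cyclohedron $C_n$ carries a smooth binary geometry that is birational to $E^{n-1}/\mu_3$.
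For $n\ge4$ it has Kodaira dimension zero, so it is not uniruled.
For $n=4$ it is birational to a rigid Calabi--Yau threefold.
\end{thmA}

The threefold is easy to write down.
With indices modulo $4$, and with $m_1=m_3=2$ and $m_2=m_4=3$, it is defined in $\C^{12}$ by
\begin{equation}\label{eq:twelve}
\begin{aligned}
p_i+p_{i-1}\,p_{i+1}\,q_{i+1}\,q_{i+2}\,t_i&=1,\\
q_i+p_{i+2}\,p_{i+3}\,q_{i-1}\,q_{i+1}\,q_{i+2}^{m_i}\,t_i\,t_{i+1}&=1,\\
t_i+(p_i\,q_{i-1}\,q_i)^3\,t_{i+1}\,t_{i+2}\,t_{i+3}&=1.
\end{aligned}
\end{equation}
The variables $p_i$, $q_i$ and $t_i$ belong to the four hexagons, the four squares and the four pentagons of $C_4$, respectively.

\begin{thmB}
Let $U$ be the binary geometry of Theorem A for some $n\ge4$, and let $U_{\ge0}$ be its set of nonnegative real points.
Then there is no projective compactification $X$ of $U$ for which $(X,U_{\ge0})$ is a positive geometry.
Moreover, $U$ does not arise from a stringy integral.
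\end{thmB}

The cyclohedron is far from the only example.
Let $N_n$ be the number of maximal cones of $\cF_n$ whose polytopes carry a binary geometry.
Let $N_n'$ be the number of those whose polytopes carry a smooth binary geometry that is birational to $E^{n-1}/\mu_3$ and satisfies the conclusions of Theorem B.

\begin{thmC}
As $n\to\infty$ we have
\[
\left(\tfrac14-o(1)\right)n^2\log_2 n\;\le\;\log_2N_n'\;\le\;\log_2N_n\;\le\;4n^2\log_2n .
\]
\end{thmC}

The proofs have two main ingredients.
After fixing notation in Section~\ref{sec:binary}, we construct in Section~\ref{sec:hexagon} a binary geometry on the hexagon in which one variable defines an elliptic fibration, and in which the equation of this variable follows from the others.
In Section~\ref{sec:gluing} we use this redundancy to show that the fiber product of the hexagon with any smooth binary geometry is again defined by $u$-equations, with no additional components.
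The idea of obtaining Calabi--Yau threefolds as fiber products of rational elliptic surfaces is due to Schoen \cite{Sch88}.

We prove Theorems A and B in Section~\ref{sec:cyclohedron} and Theorem C in Section~\ref{sec:type_fan}.
We do not determine all complexes that admit a binary geometry, and we list some remaining questions in Section~\ref{sec:questions}.

\section{Binary geometries}\label{sec:binary}

Let $\Delta$ be a flag simplicial complex on a finite vertex set $V$.
For distinct vertices we write $i\sim j$ if $\{i,j\}$ is an edge, and $i\not\sim j$ otherwise.
Choose positive integers $a_{ij}$ for all ordered pairs $i\not\sim j$, and put $M_i=\prod_{j\not\sim i}u_j^{a_{ij}}$.
Let $U\subset\C^V$ be the set of solutions of the equations $u_i+M_i=1$ for $i\in V$.
For $S\subseteq V$ we define the \emph{stratum}
\[
U_S=\{u\in U: u_i=0\text{ for all } i\in S\}.
\]
If $u_j=0$, then $u_i=1$ for all $i\not\sim j$. Hence $U_S$ is empty unless $S$ is a face.

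\begin{definition}[{\cite[Definition 2.1]{Lam24}}]\label{def:binary}
Let $d=\dim\Delta+1$.
The variety $U$ is a \emph{binary geometry} for $\Delta$ if $U_S$ is nonempty and irreducible of dimension $d-|S|$ for every face $S$, including $S=\emptyset$.
\end{definition}

We stress that $U$ is the entire solution set, not a chosen component of it.
We call $U$ a \emph{smooth binary geometry} if it satisfies the following two conditions.
\begin{enumerate}
\item[(B1)] $U$ is a complex manifold of dimension $d$, and at each point the variables vanishing there are part of a system of local coordinates.
\item[(B2)] $U_S$ is nonempty and connected for every face $S$.
\end{enumerate}
By (B1) each nonempty $U_S$ is a manifold of dimension $d-|S|$, so a smooth binary geometry is a binary geometry.
A simple polytope \emph{carries} $U$ if $\Delta$ is the simplicial complex of its normal fan.

We use two operations on flag complexes.
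The \emph{suspension} adds two \emph{poles}, which are adjacent to all old vertices but not to each other.
The \emph{subdivision of an edge} $\{x,y\}$ is the stellar subdivision at this edge, and its result is again flag \cite{LN16}.
On the level of graphs, it deletes the edge $\{x,y\}$ and adds a vertex adjacent exactly to $x$, $y$ and their common neighbors.
For a simple polytope, it corresponds to cutting off a face of codimension two.

\subsection{An obstruction to being a positive geometry}
We need only two features of the definition of a positive geometry $(X,X_{\ge0})$ in \cite[Section 2.1]{ABL17}.
First, the canonical form is the \emph{unique} top form with the prescribed poles and residues along the boundary.
Second, every boundary component is again a positive geometry.
Adding a holomorphic top form changes neither poles nor residues.
Hence neither $X$ nor any iterated boundary component of positive dimension has a desingularization with a nonzero holomorphic top form. We refer to \cite{BD25} for the Hodge-theoretic meaning of this condition.

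The set $U_{\ge0}=U\cap\R_{\ge0}^V$ lies in $[0,1]^V$. It is therefore compact, and closed in every compactification of $U$.

\begin{lemma}\label{lem:obstruction}
Let $U$ be a smooth binary geometry.
Suppose that a stratum $U_S$ of positive dimension is birational to a smooth projective variety with a nonzero holomorphic top form.
Then $(X,U_{\ge0})$ is not a positive geometry for any projective compactification $X$ of $U$.
\end{lemma}

\begin{proof}
Let $F$ be a maximal face containing $S$.
Every variable outside $F$ equals one on $U_F$. Thus $U_F$ is a point and $|F|=d$.
Near this point the variables in $F$ are local coordinates defined over $\R$, and the remaining variables are close to one.
So $U_{\ge0}$ is locally the nonnegative orthant in these coordinates.
It follows that the closure of $U_S$ is reached from $X$ by passing $|S|$ times to a boundary component, and the claim follows from the discussion above.
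\end{proof}

\section{An elliptic hexagon}\label{sec:hexagon}

The cyclohedron $C_3$ is a hexagon.
We first determine which exponents are possible in this case. This is not needed for the main theorems, but it explains where the exponent three comes from.

\begin{proposition}\label{prop:three}
Let $U$ be a binary geometry for the $6$-cycle on $\Z/6\Z$, and put $m_l=a_{l,l+3}$.
Then $a_{l,l\pm2}=1$ for all $l$, and up to rotation $(m_0,\dots,m_5)$ is one of
\[
(2,1,1,2,1,1),\qquad(2,1,2,1,2,1),\qquad(3,1,3,1,3,1).
\]
\end{proposition}

\begin{proof}
Each stratum $U_{\{l\}}$ is a binary geometry of dimension one, and hence is the line $u_{l-1}+u_{l+1}=1$ \cite[Proposition 2.6 and Theorem 2.9]{Lam24}. This gives the first claim.

The equation of $u_l$ can be written as
\[
u_l=(1-u_{l-2})+u_{l-2}(1-u_{l+2})+u_{l-2}u_{l+2}(1-u_{l+3}^{m_l}).
\]
By the equations of $u_{l\pm2}$ and $u_{l+3}$, each summand is divisible by $u_l$.
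As $U$ is irreducible, we may cancel $u_l$ and restrict to $U_{\{l\}}$.
With $x=u_{l+1}$ we obtain the identity
\[
x^{a}+(1-x)^{b}+c\,x(1-x)=1.
\]
Here $a=m_{l-2}$ and $b=m_{l+2}$, while $c=m_l$ if $m_{l+3}=1$ and $c=0$ otherwise.
Taking derivatives at $0$ and $1$ and evaluating at $1/2$ shows that $(a,b,c)$ is one of $(1,1,0)$, $(1,2,1)$, $(2,1,1)$, $(2,2,2)$ and $(3,3,3)$.

If two entries $m_l$ with indices of the same parity exceed one, we get one of the two alternating sequences.
Otherwise each parity class has at most one entry exceeding one, and such an entry equals two.
Then $m_{l\pm2}=1$ for some $l$. This forces $m_{l+3}=2$, and in turn $m_l=2$.
\end{proof}

The second sequence belongs to the cluster configuration space of type $B_2$ \cite{AHL21b}.
We are interested in the third.

\begin{definition}\label{def:W}
The \emph{elliptic hexagon} $W\subset\C^6$ is defined by
\begin{equation}\label{eq:W}
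r_i+r_jr_kt_i=1,\qquad t_i+t_jt_kr_i^3=1\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
These are $u$-equations for the $6$-cycle $(r_1,t_2,r_3,t_1,r_2,t_3)$.
\end{definition}

We index the strata of $W$ by the variables that vanish on them.

\begin{proposition}\label{prop:W}
\begin{enumerate}[(i)]
\item The equation of $t_1$ holds at every solution of the other five equations in \eqref{eq:W}.
\item $W$ is a smooth binary geometry.
\item For $j\ne i$, the function $t_j$ maps $W_{r_i}$ isomorphically onto $\C$, and $(r_i,t_j)$ are local coordinates on $W$ along $W_{r_i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), consider a solution of the five equations.
If $r_1=0$, then $r_2=r_3=t_1=1$ and $t_2+t_3=1$, so the equation of $t_1$ holds.
If $r_2=0$, then $r_1=r_3=t_2=1$, and the equations of $t_3$ and $t_1$ both read $t_1+t_3=1$.
The case $r_3=0$ is symmetric.

If $r_1r_2r_3\ne0$, the equations of the $r_i$ say that $t_i=(1-r_i)/(r_jr_k)$.
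Substituting gives
\[
r_jr_k\,(1-t_i-t_jt_kr_i^3)=g,\qquad\text{where } g=r_1r_2+r_1r_3+r_2r_3-r_1r_2r_3-1.
\]
The polynomial $g$ does not depend on $i$, so the equations of $t_1$, $t_2$ and $t_3$ are equivalent. This proves (i).

We turn to (ii) and (iii).
The same computation identifies $W\cap\{r_1r_2r_3\ne0\}$ with an open subset of the surface $g=0$.
This surface is irreducible, since $g$ is linear in $r_1$ with coprime coefficients.
The partial derivatives $\partial g/\partial r_i=1-(1-r_j)(1-r_k)$ vanish simultaneously only at $(0,0,0)$ and $(2,2,2)$, where $g\neq0$. So the surface is smooth.
On the open subset, $t_i$ is a unit multiple of $1-r_i$, and $\partial g/\partial r_j=1$ when $r_i=1$.
Hence $t_i$ is part of a coordinate system wherever it vanishes.
No two of the $t_i$ vanish together, so (B1) holds on this open subset.

Next we work near $W_{r_1}$, where $r_2r_3\ne0$. Put
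\[
h=1-r_3t_2-r_2^2t_3-(1-r_2)(1-r_3).
\]
The equations of $r_2$ and $r_3$ imply $g=r_1h$, and for $r_1=0$ they imply $h=1-t_2-t_3$.
So near $W_{r_1}$ the set $W$ is cut out by the equations of $r_2,r_3,r_1$ together with $h=0$.
At points with $r_1=0$, the Jacobian of these four equations with respect to $(r_2,r_3,t_1,t_3)$ is triangular with diagonal entries $\pm1$.
Thus $(r_1,t_2)$ are local coordinates.
The system is symmetric in the three indices, so this proves (iii) and (B1).

In particular, the irreducible set $W\cap\{r_1r_2r_3\ne0\}$ is dense in $W$.
The strata $W_{r_i}$ and $W_{t_i}$ are the lines $t_j+t_k=1$ and $r_j+r_k=1$, and the strata of the six edges are points. This gives (B2).
\end{proof}

\subsection{The elliptic fibration}
We take the point $O$ at infinity as the origin of $E=\{t(1-t)=w^3\}$.
The functions $w$ and $t$ have poles of orders two and three at $O$, and $-(w,t)=(w,1-t)$.
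The group $\mu_3$ acts by group automorphisms. Its fixed points are $O$, $P_0=(0,0)$ and $P_1=(0,1)=-P_0$.
The function $t\colon E\to\mathbb P^1$ is the quotient map, and it is unramified over the complement of $\{0,1,\infty\}$.
For $n\ge3$ we define
\[
Y_n=\{z\in E^n: z_1+\dots+z_n=(n-2)P_1\},\qquad Z_n=Y_n/\mu_3 .
\]
Forgetting the last coordinate identifies $Y_n$ equivariantly with $E^{n-1}$. So $Z_n\cong E^{n-1}/\mu_3$.

\begin{proposition}\label{prop:elliptic}
Let $W^\circ\subset W$ be the locus where no variable vanishes.
\begin{enumerate}[(i)]
\item $W^\circ$ is isomorphic to an open subset of $Z_3$ in such a way that $t_i=t(z_i)$ for $i=1,2,3$.
\item The function $t_1$ is a submersion on $W\cap\{t_1\ne1\}$. Its fibers over $\C\setminus\{0,1\}$ are nonempty and connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widehat W\to W^\circ$ be the unramified triple cover given by $y^3=t_1t_2t_3$.
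By \eqref{eq:W} we have $t_i(1-t_i)=(r_iy)^3$.
Hence the points $z_i=(r_iy,t_i)$ define a $\mu_3$-equivariant morphism $\Phi\colon\widehat W\to E^3$.

To each point of $\widehat W$ we associate the function
\[
\varphi=w^2-y\,w+y^2r_1r_2r_3\,t
\]
on $E$. Its only pole is at $O$ and has order four.
It vanishes at $P_0$. It also vanishes at each $z_i$, because $r_1r_2r_3t_i=r_i(1-r_i)$.
On the dense subset of $\widehat W$ where $r_1,r_2,r_3$ are distinct, these four zeros are distinct.
Therefore
\[
\operatorname{div}\varphi=(P_0)+(z_1)+(z_2)+(z_3)-4(O)
\]
on this subset, and by continuity on all of $\widehat W$.

This has two consequences.
First, $z_1+z_2+z_3=-P_0=P_1$, so $\Phi$ maps into $Y_3$.
Second, the points $z_i$ determine $\varphi$ up to a scalar, which is fixed by the coefficient of $w^2$.
So they determine $y$, and then all $r_i$ and $t_i$.
Thus $\Phi\colon\widehat W\to Y_3$ is an injective morphism between smooth complex surfaces, and hence an open immersion.
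Taking quotients by $\mu_3$ proves (i).

On $W^\circ$ we have $t_1\ne0,1$, so $t_1$ is a submersion there by (i).
The remaining points with $t_1\ne1$ lie on $W_{t_1}$, $W_{r_2}$ or $W_{r_3}$, where $t_1$ is part of a coordinate system by Proposition~\ref{prop:W}.

Now let $c\ne0,1$.
The fiber $\{t_1=c\}$ is a smooth curve with exactly two points outside $W^\circ$, one on $W_{r_2}$ and one on $W_{r_3}$.
Fix $a\in E$ with $t(a)=c$.
The rest of the fiber is the image of a Zariski open subset of $\{z\in Y_3:z_1=a\}\cong E$.
Hence the fiber is nonempty and connected.
\end{proof}

\section{Gluing binary geometries}\label{sec:gluing}

Throughout this section, $U$ is a smooth binary geometry of dimension $d$ for a complex $\Delta$ on $V$.

\subsection{Attaching the elliptic hexagon}
Fix $i\in V$.
We combine the equations of $U$ and $W$ so that $u_i$ plays the role of $1-t_1$.

\begin{definition}\label{def:attach}
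Take the equations of $U$ except that of $u_i$, and the equations of $W$ except that of $t_1$.
In these equations substitute
\[
u_i=t_2t_3r_1^3\qquad\text{and}\qquad t_1=M_i .
\]
We denote the solution set by $U^i$. Its variables are the $u_k$ with $k\ne i$, together with $r_1,r_2,r_3,t_2,t_3$.
\end{definition}

The result is a system of $u$-equations for the following flag complex $\Delta^i$.
The vertices in $V\setminus\{i\}$ keep their adjacencies, and the five new vertices form the path $(r_2,t_3,r_1,t_2,r_3)$.
A vertex $k\in V\setminus\{i\}$ is nonadjacent to a new vertex exactly when $k\not\sim i$ and the new vertex is $r_1$, $t_2$ or $t_3$.
Equivalently, $\Delta^i$ is obtained as follows:
\begin{equation}\label{eq:attach}
\begin{minipage}{0.85\textwidth}
Suspend $\Delta$ with poles $r_2$ and $r_3$, subdivide the edges $\{i,r_2\}$ and $\{i,r_3\}$ by new vertices $t_3$ and $t_2$, and rename $i$ as $r_1$.
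\end{minipage}
\end{equation}

\begin{theorem}\label{thm:attach}
The variety $U^i$ is isomorphic to the fiber product
\[
\{(u,p)\in U\times W: u_i+t_1(p)=1\}.
\]
It is a smooth binary geometry of dimension $d+1$ for $\Delta^i$.
Every stratum of $U$ is isomorphic to a stratum of $U^i$.
\end{theorem}

\begin{proof}
Take a point of $U^i$ and define $u_i$ and $t_1$ by the substitution in Definition~\ref{def:attach}.
The five retained equations of $W$ hold, and so the sixth holds by Proposition~\ref{prop:W}(i).
It reads $M_i+u_i=1$, which is the omitted equation of $U$.
So we obtain a point of the fiber product.
Conversely, a point of the fiber product satisfies $u_i=1-t_1=t_2t_3r_1^3$ and $t_1=1-u_i=M_i$. This proves the first claim.

We check (B1).
At a point with $t_1\ne1$, the variables $r_1,t_2,t_3$ are nonzero.
By Propositions~\ref{prop:W} and~\ref{prop:elliptic}, there are local coordinates $(t_1,s)$ on $W$, and we can take $s=r_2$ or $s=r_3$ if one of these vanishes.
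Eliminating $t_1$ identifies $U^i$ locally with $U\times\C$, and (B1) follows.
At a point with $t_1=1$ we have $u_i=0$.
So $u_i$ and the other vanishing variables of $U$ are part of a coordinate system on $U$.
Eliminating $u_i$ identifies $U^i$ locally with $\C^{d-1}\times W$, and (B1) follows again.

For (B2), write a face of $\Delta^i$ as $S\cup T$, where $S\subseteq V\setminus\{i\}$ and $T$ consists of new vertices.
We distinguish four cases.
\begin{enumerate}
\item Suppose that $T$ meets $\{r_1,t_2,t_3\}$. Then $S\cup\{i\}\in\Delta$ and $t_1=1$ on $W_T$. The stratum is $U_{S\cup\{i\}}\times W_T$.
\item Suppose that $S$ contains a vertex $k\not\sim i$. Then $T\cup\{t_1\}$ is a face of the hexagon and $u_i=1$ on $U_S$. The stratum is $U_S\times W_{T\cup\{t_1\}}$.
\item Suppose that $S\cup\{i\}\in\Delta$ and that $T$ is $\{r_2\}$ or $\{r_3\}$. Then the stratum is isomorphic to $U_S$ by Proposition~\ref{prop:W}(iii).
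\item Suppose that $S\cup\{i\}\in\Delta$ and $T=\emptyset$. On both $U_S$ and $U^i_S$, the function $u_i(1-u_i)$ is a monomial in variables outside $S$. By (B1), the locus $u_i\ne0,1$ is therefore dense in both. In $U_S$ this locus is nonempty and connected. Over it, the projection $U^i_S\to U_S$ is a submersion with nonempty connected fibers by Proposition~\ref{prop:elliptic}(ii).
\end{enumerate}
In each case the stratum is nonempty and connected.

Finally, let $S\in\Delta$.
If $i\notin S$, then $U_S$ is isomorphic to the stratum of $S\cup\{r_2\}$.
If $i\in S$, then it is isomorphic to the stratum of $(S\setminus\{i\})\cup\{r_2,t_3\}$.
\end{proof}

\begin{example}\label{ex:ten}
Attach a second copy of $W$, with primed variables, to $W$ at the vertex $t_1$.
We obtain a threefold in $\C^{10}$ defined by
\begin{gather*}
r_2+r_1r_3t_2=1,\qquad r_3+r_1r_2t_3=1,\qquad r_1+r_2r_3\,t_2't_3'(r_1')^3=1,\\
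t_2+t_3r_2^3\,t_2't_3'(r_1')^3=1,\qquad t_3+t_2r_3^3\,t_2't_3'(r_1')^3=1,
\end{gather*}
and the five equations obtained by exchanging primed and unprimed variables.
\end{example}

\subsection{Subdividing an edge}
To reach a prescribed polytope, we also need to change the complex without changing the birational type.
The tool is a form of the five-term relation.
On the exponents it acts like the linking of symmetric quivers in \cite{EKL20}, and blow-ups relating specific binary geometries appear in \cite{BTT25}.

Let $\{x,y\}$ be an edge of $\Delta$, so that $M_x$ and $M_y$ involve neither $u_x$ nor $u_y$.
Replace $u_x,u_y$ by three variables $\alpha,\beta,\gamma$.
Substitute $u_x=\alpha\gamma$ and $u_y=\beta\gamma$ in the equations of all other variables, and add the equations
\begin{equation}\label{eq:subdivide}
\alpha+\beta M_x=1,\qquad\beta+\alpha M_y=1,\qquad\gamma+M_xM_y=1 .
\end{equation}
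These are $u$-equations for the subdivision $\Delta'$ of the edge $\{x,y\}$. Here $\alpha$ and $\beta$ belong to $x$ and $y$, and $\gamma$ belongs to the new vertex $s$.
Let $U'$ be their solution set.

\begin{lemma}\label{lem:subdivide}
The variety $U'$ is a smooth binary geometry for $\Delta'$, and the substitution defines a birational morphism $U'\to U$.
Every stratum of $U$ is birational to a stratum of $U'$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:pullback}
U'\cong\{(u,\alpha,\beta,\gamma)\in U\times\C^3:\ u_x=\alpha\gamma,\ u_y=\beta\gamma,\ \alpha+\beta-\alpha\beta\gamma=1\}.
\end{equation}
Indeed, \eqref{eq:subdivide} gives
\[
1-\alpha\gamma=1-\alpha+\alpha M_xM_y=M_x(\beta+\alpha M_y)=M_x,
\]
and likewise $1-\beta\gamma=M_y$.
So $u\in U$, and the first equation in \eqref{eq:subdivide} becomes $\alpha+\beta-\alpha\beta\gamma=1$.
Conversely, on the right side of \eqref{eq:pullback} we have $M_x=1-\alpha\gamma$ and $M_y=1-\beta\gamma$, and \eqref{eq:subdivide} follows by expanding.

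It follows from \eqref{eq:pullback} that $\gamma=u_x+u_y-u_xu_y$.
Hence $U'\cap\{\gamma\ne0\}$ is isomorphic to the open subset $u_x+u_y-u_xu_y\ne0$ of $U$.
There $\alpha,\beta$ are unit multiples of $u_x,u_y$, so (B1) holds.
At a point with $\gamma=0$, the functions $u_x,u_y$ vanish and are part of a coordinate system on $U$.
So $U'$ is locally the product of $\C^{d-2}$ and the surface $\alpha+\beta-\alpha\beta\gamma=1$.
Along $\gamma=0$, both $(\alpha,\gamma)$ and $(\beta,\gamma)$ are coordinates on this surface. This proves (B1).

Let $S$ be a face of $\Delta'$. It does not contain both $x$ and $y$.
If $s\in S$, then $U'_S$ is the product of $U_{(S\setminus\{s\})\cup\{x,y\}}$ with the line $\alpha+\beta=1$ or with a point on it.
If $s\notin S$, then $S\in\Delta$, and $U'_S\cap\{\gamma\ne0\}$ is dense in $U'_S$ by (B1).
This set is isomorphic to an open subset of $U_S$, which we claim is nonempty.
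If $S\cup\{x,y\}\in\Delta$, this follows from (B1) for $U$ at a point of $U_{S\cup\{x,y\}}$.
Otherwise $u_x=1$ or $u_y=1$ on $U_S$, and then $u_x+u_y-u_xu_y=1$.
This proves (B2).

For the last claim, let $S\in\Delta$.
If $\{x,y\}\not\subseteq S$, we have just seen that $U'_S$ is birational to $U_S$.
Otherwise $U_S$ is isomorphic to the stratum of $(S\setminus\{y\})\cup\{s\}$.
\end{proof}

\subsection{The birational type}
We now keep track of the elliptic curve through the two operations.

\begin{definition}
A \emph{marking} of a smooth binary geometry of dimension $n-1$ consists of $n$ distinct \emph{marked} variables and a birational map to $Z_n$ that identifies them with $t(z_1),\dots,t(z_n)$.
\end{definition}

By Proposition~\ref{prop:elliptic}, the elliptic hexagon has a marking with marked variables $t_1,t_2,t_3$.
Subdividing an edge between unmarked vertices preserves a marking, since it does not change the marked variables.

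\begin{proposition}\label{prop:marking}
Suppose that $U$ has a marking and that $u_i$ is marked.
Then $U^i$ has a marking whose marked variables are $t_2$, $t_3$ and the marked variables of $U$ other than $u_i$.
\end{proposition}

\begin{proof}
We may assume that $u_i=t(z_n)$.
The map
\[
z\longmapsto\bigl((z_1,\dots,z_{n-1},\,z_n+z_{n+1}-P_1),\ (P_1-z_n-z_{n+1},\,z_n,\,z_{n+1})\bigr)
\]
is a $\mu_3$-equivariant isomorphism from $Y_{n+1}$ onto $\{(a,b)\in Y_n\times Y_3: b_1=-a_n\}$.
As $t(-z)=1-t(z)$, it induces a morphism from $Z_{n+1}$ to the fiber product of $Z_n$ and $Z_3$ defined by $t(a_n)+t(b_1)=1$.

Suppose that $a\in Y_n$ and $b\in Y_3$ satisfy this equation with $t(a_n)\notin\{0,1,\infty\}$.
Then exactly one point in the $\mu_3$-orbit of $b$ has first coordinate $-a_n$.
So the morphism is bijective over the locus $t(a_n)\notin\{0,1,\infty\}$.

By Theorem~\ref{thm:attach}, the variety $U^i$ is the corresponding fiber product of $U$ and $W$, and it is irreducible.
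It dominates both factors because $u_i$ and $t_1$ are nonconstant.
Thus a dense open subset of $U^i$ is identified with an open subset of the above locus.
A bijective morphism of irreducible complex varieties is birational, so $U^i$ is birational to $Z_{n+1}$.
The formula for the map shows that the listed variables correspond to $t(z_1),\dots,t(z_{n+1})$.
\end{proof}

The geometry of $Z_n$ is classical. We include the short computation that we need.

\begin{lemma}\label{lem:kodaira}
For $d\ge3$, the variety $E^d/\mu_3$ has Kodaira dimension zero.
For $d=3$ it has a desingularization with a nowhere vanishing holomorphic $3$-form.
\end{lemma}

\begin{proof}
The group acts freely outside finitely many fixed points, and near each of them it acts by scalar multiplication in flat coordinates $\xi_1,\dots,\xi_d$.
Blow up the fixed points.
The quotient of the blow-up is smooth, and a typical chart along an exceptional divisor has coordinates $\sigma=\xi_1^3$ and $\eta_j=\xi_j/\xi_1$ for $j\ge2$.
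We compute
\[
d\xi_1\wedge\dots\wedge d\xi_d=\tfrac13\,\xi_1^{\,d-3}\,d\sigma\wedge d\eta_2\wedge\dots\wedge d\eta_d .
\]
So the third tensor power of this form descends to a regular tricanonical form when $d\ge3$.
For $d=3$ the form itself descends and has no zeros.
Every pluricanonical form on the desingularization pulls back to a constant form on $E^d$. Hence all plurigenera are at most one.
\end{proof}

For $d=3$, this desingularization is a well-known rigid Calabi--Yau threefold \cite{Bea83}.
In particular, the ten equations of Example~\ref{ex:ten} already define a binary geometry that is not rational.

\section{The cyclohedron}\label{sec:cyclohedron}

We describe the cyclohedron by building sets \cite{Pos09}.
A \emph{building set} on a finite ground set is a family $\cB$ of nonempty subsets that contains the singletons and is closed under unions of intersecting members. We also require that it contains the ground set.
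The vertices of its \emph{nested complex} are the members other than the ground set.
A collection of these is a face if any two are nested or disjoint, and no union of two or more pairwise disjoint ones belongs to $\cB$.

The complex $\Delta_n$ of the cyclohedron $C_n$ is the nested complex of the cyclic intervals of an $n$-cycle.
We use the following result of Feichtner and M\"uller \cite[Section 4]{FM05}.
\begin{quote}
If $\cB$ and $\cB\cup\{K\}$ are building sets and $K\notin\cB$, then the nested complex of $\cB\cup\{K\}$ is the stellar subdivision of the nested complex of $\cB$ at the face formed by the maximal members of $\cB$ contained in $K$.
\end{quote}
The way we apply it follows Volodin's construction of flag nestohedra from cubes \cite{Vol10}.

\begin{proposition}\label{prop:cyclohedron}
For every $n\ge3$ there is a smooth binary geometry $U_n$ for $\Delta_n$ with a marking whose marked vertices are the intervals of size $n-1$.
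For $n\ge4$ it has a stratum birational to $Z_4$.
\end{proposition}

\begin{proof}
For $n=3$ we take $U_3=W$, with $r_i$ belonging to $\{i\}$ and $t_i$ to its complement.

Suppose that $U_n$ has been constructed.
Form the $(n+1)$-cycle by splitting a node $v$ of the $n$-cycle into two adjacent nodes $v_1,v_2$.
We identify each interval of the $n$-cycle with the interval obtained by replacing $v$ by $v_1,v_2$.
These intervals, together with $\{v_1\}$ and $\{v_2\}$, form a building set.
Its nested complex is the suspension of $\Delta_n$ with poles $\{v_1\}$ and $\{v_2\}$.

The missing intervals of the $(n+1)$-cycle are those of the form $K=J\cup\{v_\epsilon\}$, where $J$ is a nonempty interval avoiding both $v_1$ and $v_2$.
We add them one at a time in order of weakly decreasing size.

Every intermediate family is a building set.
To see this, suppose that the union of two intersecting members is an interval $K=J\cup\{v_\epsilon\}$ that has not yet been added.
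One of the two members contains $v_\epsilon$.
It cannot be $\{v_\epsilon\}$, since then $K$ would equal the other member.
So it is an added interval smaller than $K$, which contradicts the order.

For the same reason, the maximal members inside $K=J\cup\{v_\epsilon\}$ just before it is added are $J$ and $\{v_\epsilon\}$.
Thus adding $K$ subdivides the edge $\{J,\{v_\epsilon\}\}$.

Let $I$ be the complement of $v$ in the $n$-cycle. It is a marked vertex of $\Delta_n$.
The first two intervals that we add are $I\cup\{v_1\}$ and $I\cup\{v_2\}$.
By \eqref{eq:attach}, the complex at this stage is $\Delta_n^I$.
By Theorem~\ref{thm:attach} and Proposition~\ref{prop:marking}, the variety $U_n^I$ is a smooth binary geometry for this complex, with a marking whose marked vertices are the intervals of size $n$.
All later steps subdivide edges $\{J,\{v_\epsilon\}\}$ with $|J|\le n-2$, whose endpoints are unmarked.
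Applying Lemma~\ref{lem:subdivide} to these edges yields $U_{n+1}$.

The variety $U_4$ itself is birational to $Z_4$.
By the last assertions of Theorem~\ref{thm:attach} and Lemma~\ref{lem:subdivide}, a stratum of this birational type persists for all larger $n$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The marking in Proposition~\ref{prop:cyclohedron} shows that $U_n$ is birational to $Z_n\cong E^{n-1}/\mu_3$.
The remaining claims follow from Lemma~\ref{lem:kodaira} and the sentence after it.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition~\ref{prop:cyclohedron} and Lemma~\ref{lem:kodaira}, the variety $U_n$ has a stratum birational to a smooth projective threefold with a nonzero holomorphic $3$-form.
So the first claim follows from Lemma~\ref{lem:obstruction}.
A stringy integral parametrizes a dense subset of its binary geometry by rational functions.
This is impossible for $U_n$, because a unirational variety has no nonzero pluricanonical forms.
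\end{proof}

\begin{example}
The variety $U_4$ is obtained from Example~\ref{ex:ten} by subdividing the edges $\{r_2,r_2'\}$ and $\{r_3,r_3'\}$.
Let $p_i$, $q_i$ and $t_i$ now denote the variables of the intervals $\{i\}$, $\{i,i+1\}$ and the complement of $\{i\}$.
The variables of Example~\ref{ex:ten} become
\begin{align*}
(r_1,r_2,r_3,t_2,t_3)&\mapsto(q_2,\ p_1q_1,\ p_4q_3,\ t_1,\ t_4),\\
(r_1',r_2',r_3',t_2',t_3')&\mapsto(q_4,\ p_2q_1,\ p_3q_3,\ t_2,\ t_3).
\end{align*}
Together with \eqref{eq:subdivide}, this gives the system \eqref{eq:twelve}.
\end{example}

\begin{remark}
The same polytope also carries the rational cluster configuration space of type $B_{n-1}$ \cite{AHL21b}.
So the complex of a binary geometry does not determine its birational type, or even its Kodaira dimension.
\end{remark}

\section{Consequences for the type fan}\label{sec:type_fan}

We call an alcoved polytope in $\cH_n$ \emph{generic} if it is simple and all $n(n-1)$ roots are outer facet normals.
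The maximal cones of $\cF_n$ correspond to the normal fans of generic alcoved polytopes.
We identify facets with their outer normals, so the vertices of the complex of a simple alcoved polytope are roots. We also view $e_{ab}$ as an arrow from $a$ to $b$.
Roots that span a cone of the normal fan are linearly independent, so their arrows form a forest.

Let $Q$ be a simple alcoved polytope with $e_{ab}\sim e_{bc}$.
Then $a\ne c$, and $e_{ac}=e_{ab}+e_{bc}$ is not a facet normal.
We can cut off the intersection of the two facets by an inequality with normal $e_{ac}$.
The result is a simple alcoved polytope whose complex arises from that of $Q$ by subdividing the edge $\{e_{ab},e_{bc}\}$.
We call this a \emph{root truncation}.

\begin{lemma}\label{lem:terminate}
Every sequence of root truncations of a full-dimensional simple alcoved polytope can be continued until the polytope is generic.
\end{lemma}

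\begin{proof}
Each truncation adds a new root as a facet normal, so eventually no further truncation is possible.
At that point, consider the cone of the normal fan that contains a given root $e_{ab}$ in its relative interior.
Its arrows form a forest and have a positive combination equal to $e_{ab}$. Hence they form a directed path from $a$ to $b$.
As no truncation is possible, this path is a single arrow. So $e_{ab}$ is a facet normal.
\end{proof}

\begin{lemma}\label{lem:flag_count}
At most $n^{4n^2}$ maximal cones of $\cF_n$ correspond to polytopes whose complex is flag.
\end{lemma}

\begin{proof}
In a given maximal cone, choose interior parameters $c_{ij}$ that avoid all hyperplanes
\begin{equation}\label{eq:hyperplanes}
c_{ab}+c_{kl}=c_{al}+c_{kb},\qquad a,b,k,l\text{ distinct}.
\end{equation}
We show that the chamber of this arrangement determines the graph of the complex.

Since every root spans a ray, two consecutive arrows never lie in a common cone.
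Let $e_{ab}$ and $e_{kl}$ be distinct roots with $a\ne l$ and $b\ne k$, and let $\tau$ be the cone containing their sum in its relative interior.
As $\tau$ has no consecutive arrows, all its arrows go from $\{a,k\}$ to $\{b,l\}$.
If $a=k$ or $b=l$, it follows that $\tau$ is spanned by $e_{ab}$ and $e_{kl}$.
Otherwise, since its arrows form a forest, $\tau$ is spanned either by $e_{ab},e_{kl}$ or by $e_{al},e_{kb}$.
The support function of the polytope is convex, is linear on $\tau$, and takes the value $c_{ij}$ at $e_{ij}$.
So the first case occurs exactly when $c_{ab}+c_{kl}<c_{al}+c_{kb}$.

A flag complex is determined by its graph.
There are fewer than $n^4$ hyperplanes \eqref{eq:hyperplanes} in a space of dimension less than $n^2$, so there are at most $(n^4)^{n^2}$ chambers.
\end{proof}

\begin{proof}[Proof of Theorem C]
The complex of a binary geometry is flag, so the upper bound follows from Lemma~\ref{lem:flag_count}.
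We prove the lower bound in two steps. Throughout, we identify $\cH_m$ with $\R^m$ modulo the all-ones vector.

\smallskip\noindent\emph{Step 1: An alcoved polytope with a marking.}
Let $Q_3\subset\cH_3$ be an alcoved hexagon. It carries $W$, with marked vertices $e_{12},e_{23},e_{31}$.
Suppose that $Q_m\subset\cH_m$ is a simple alcoved polytope carrying a smooth binary geometry with a marking, and that $e_{m,1}$ is marked.
For large $c$, the conditions
\[
(x_1,\dots,x_m)\in Q_m,\qquad x_1-c\le x_{m+1}\le x_m+c
\]
define a simple alcoved polytope in $\cH_{m+1}$.
Its complex is the suspension of the complex of $Q_m$, with poles $e_{1,m+1}$ and $e_{m+1,m}$.
Let $Q_{m+1}$ be obtained from it by the root truncations at $\{e_{m,1},e_{1,m+1}\}$ and $\{e_{m+1,m},e_{m,1}\}$. The new facet normals are $e_{m,m+1}$ and $e_{m+1,1}$.

This is the operation \eqref{eq:attach} at the vertex $e_{m,1}$.
By Theorem~\ref{thm:attach} and Proposition~\ref{prop:marking}, the polytope $Q_{m+1}$ carries a smooth binary geometry with a marking, and $e_{m+1,1}$ is marked.
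For $m\ge3$ this geometry has a stratum birational to $Z_4$.

We record three facts about the passage from $Q_m$ to $Q_{m+1}$.
No edge between vertices of the old complex is removed.
The vertex $e_{m+1,1}$ is adjacent to $e_{m,1}$ and to all its old neighbors.
The vertex $e_{1,m+1}$ is adjacent to all old vertices except $e_{m,1}$.

Put $k=\lfloor n/2\rfloor$, $A=\{3,\dots,k\}$ and $B=\{k+2,\dots,n\}$.
By these facts and induction, the roots $e_{a1}$ for $a\in A$ and $e_{1b}$ for $b\in B$ are pairwise adjacent in the complex of $Q_n$.

\smallskip\noindent\emph{Step 2: Many generic truncations.}
Choose a linear order $\pi_a$ of $B$ for each $a\in A$.
For $a=3,\dots,k$ in turn, and for $b\in B$ in the order $\pi_a$, perform the root truncation at $\{e_{a1},e_{1b}\}$. It creates the vertex $e_{ab}$.
Then continue with root truncations until the polytope is generic, as in Lemma~\ref{lem:terminate}.

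By Lemma~\ref{lem:subdivide}, the resulting polytope carries a smooth binary geometry that is birational to $Z_n$ and has a stratum birational to $Z_4$.
The proof of Theorem B applies to this geometry. So the corresponding maximal cone is counted by $N_n'$.

It remains to distinguish the cones obtained in this way.
Let $a\in A\setminus\{k\}$, and let $b,b'\in B$ be distinct.
When $e_{ab}$ is created, it is adjacent to $e_{k1}$.
It is adjacent to $e_{1b'}$ exactly when $\{e_{a1},e_{1b'}\}$ is still an edge, that is, when $b$ precedes $b'$ in $\pi_a$.
These adjacencies are unchanged when $e_{kb'}$ is created. Therefore
\[
e_{ab}\sim e_{kb'}\iff b\text{ precedes }b'\text{ in }\pi_a .
\]
The arrows $e_{ab}$ and $e_{kb'}$ are not consecutive, so no later root truncation affects this pair.
Hence the final normal fan determines $\pi_a$ for every $a\ne k$, and
\[
N_n'\ge(|B|!)^{|A|-1}=2^{(1/4-o(1))\,n^2\log_2n}.\qedhere
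\]
\end{proof}

\section{Further questions}\label{sec:questions}

Attaching the elliptic hexagon raises the dimension by one and always leaves an elliptic fibration.
So our method does not reach either of the following cases.

\begin{question}
Is every binary geometry of dimension two rational?
Is there a binary geometry of general type?
\end{question}

The binary geometries constructed here are smooth, and their complexes are boundaries of simplicial polytopes.
We do not know whether either property holds for all binary geometries.

Finally, Theorem B affects the program of defining alcoved amplitudes in \cite{EKM25}.
On the threefold \eqref{eq:twelve}, the residues of a top form along the twelve boundary divisors can determine it at most up to a multiple of the holomorphic $3$-form.

\begin{question}
Is there a physical principle that selects a top form on this threefold?
If so, how are the resulting integrals related to the periods of $E$?
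\end{question}

\end{document}
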